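\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\qed}
\def\cD{{\cal D}}
\def\cM{{\cal M}}
\def\size{{\rm size}}
\def\pos{{\rm pos}}
\def\open{{\rm open}}
\def\close{{\rm close}}
\def\Attack{\mbox{\sc Attack}}

\begin{document}

\title{Compact Ancestry Labeling Schemes for Trees that Change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em ancestry labeling scheme} gives the nodes of a tree short labels, such that
two labels suffice to decide whether one node is an ancestor of the other.
For a fixed $n$-node tree, $\log n+\Theta(\log\log n)$ bits are necessary and
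sufficient. XML documents are edited, however, and if labels may never be rewritten
then even leaf insertions force $\Omega(n)$ bits. We study how much rewriting is
needed to keep the labels short.

For trees that change by leaf insertions, edge subdivisions and deletions, we maintain
labels of any size $b\ge\log n+3\log\log n$ at an amortized cost of
$O(1+\log n/\log(b/\log n))$ rewritten labels per update. We prove that this is optimal
for all $b\ge(1+\varepsilon)\log n$, even with randomization, and that for shorter
labels it is optimal among deterministic schemes up to a factor $O((\log\log n)^2)$.
These lower bounds hold for {\em every} decoder, whereas the known lower bounds for
online labeling assume that labels are integers compared by value.
Without subdivisions the picture is very different: we maintain labels of
$O(\log^2 n)$ bits with only a {\em constant} amortized number of rewritten labels.
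\end{abstract}

\section{Introduction}

\subsection{Background}

An XML search engine views a document as a tree, and evaluates structural queries by
testing ancestry between nodes. To do so without opening the document, it stores a
label for each node in its index. The classical scheme \cite{KNR92} labels a node by
the two endpoints of its interval in a depth-first traversal, using $2\log n$ bits.
Since the index should fit in memory, much effort went into shortening these labels.
Fraigniaud and Korman obtained $\log n+2\log d+O(1)$ bits for trees of depth $d$
\cite{FK09}, and then $\log n+O(\log\log n)$ bits for all trees \cite{FK16}, which
matches the lower bound of \cite{ABR05} up to the constant in the second term.
Dahlgaard, Knudsen and Rotbart \cite{DKR15} reduced the size to
$\log n+2\log\log n+O(1)$.

These schemes need the whole tree in advance. When a document is edited, every label
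that changes must be rewritten in the index. Cohen, Kaplan and Milo \cite{CKM10}
showed that this cannot be avoided altogether: labels that never change need
$\Omega(n)$ bits, even if the only updates are leaf insertions. The usual remedy is to
keep the classical intervals and to maintain their endpoints with an {\em online list
labeling} algorithm \cite{IKR81,SHYY05}. This gives $2\log n+O(1)$ bits with
$O(\log^2n)$ rewritten labels per update, or $O(\log n)$ bits with $O(\log n)$
rewritten labels.

Two questions remain. First, can the savings of the compact static schemes be kept
under updates? Second, is this amount of rewriting inherent to ancestry, or only to
intervals? The lower bounds for list labeling do not answer the second question, since
a labeling scheme is free to interpret its labels in any way. We address both
questions. The answer to the second turns out to depend on whether a new node can be
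inserted above an old one.

\subsection{Other related work}

In online list labeling, $n$ items arrive in an ordered list and must carry increasing
integers from a range of size $m$. The deterministic amortized cost is
$\Theta(\log^2n)$ for $m=(1+\Theta(1))n$ \cite{IKR81,BKS15}. It is $\Theta(\log n)$ for
$m=n^{1+\Theta(1)}$ \cite{DSZ04}, also with randomization \cite{BKS13}. For larger
ranges, Babka et al.\ \cite{BBCKS19} proved a deterministic lower bound of
$\Omega(\log n/(\log\log m-\log\log n))$. In the linear range, randomization reduces
the cost to $\log n\,(\log\log n)^{O(1)}$ \cite{BCF24}. All these lower bounds use the
order of the integers in an essential way.

Dynamic labeling of trees was also studied in a distributed model, where one counts
messages \cite{KPR04,K07,K08}. There the label size is considered up to a constant
factor or more, and the amortized costs are at least of order $\log n/\log\log n$ for
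polylogarithmic labels. Labels that never change are studied for further queries in
\cite{DKR14}. The earlier techniques on which our proofs build are credited at the
start of each section.

\subsection{Our contributions}

We first consider leaf insertions, the model of \cite{CKM10}, together with deletions.
We show that $O(\log^2n)$ bits suffice with $O(1)$ rewritten labels per update,
amortized (Theorem~\ref{thm:leaf}). Thus a constant amount of rewriting reduces the
label size from linear to polylogarithmic. At this label size, list labeling costs
$\Theta(\log n/\log\log n)$.

We then also allow a new node to subdivide an edge. We maintain labels of
$\log n+2\log\log n+O(1)$ bits, the size of the static scheme of \cite{DKR15}, at cost
$O(\log^2n)$ (Theorem~\ref{thm:short}). More generally, for
$b\ge\log n+3\log\log n$ we obtain $b$-bit labels at cost
\[
O\Big(1+\frac{\log n}{\log(b/\log n)}\Big).
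\]
We prove that no decoder does better when $b\ge(1+\varepsilon)\log n$, even with
randomization (Theorem~\ref{thm:rand}). For shorter labels we prove a deterministic
lower bound within a factor $O((\log\log n)^2)$ of the upper bound
(Theorem~\ref{thm:det}); we do not close this gap. In particular, once subdivisions are
allowed, constant cost requires $n^{\Omega(1)}$ bits. Both lower bounds use only
paths, so they apply to list labeling with an arbitrary comparison function.

Finally, if a new node may adopt any range of consecutive siblings, then
polylogarithmic cost requires $2\log n-O(\log\log n)$ bits
(Proposition~\ref{prop:group}). For such updates the classical interval scheme is
essentially optimal.

\section{Preliminaries}

Trees are rooted, and $\log$ is to base 2. A node is not its own ancestor, and
$\size(v)$ is the number of nodes in the subtree of $v$. We consider three updates.
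A {\em leaf insertion} attaches a new leaf to a node. A {\em subdivision} places a new
node in the middle of an edge. A {\em deletion} removes a non-root node and hands its
children to its parent. Every sequence of updates starts from a single root, and the
tree never has more than $n$ nodes.

A {\em dynamic ancestry labeling scheme} $(\cM,\cD)$ of {\em size} $b$ has two parts.
\begin{enumerate}
\item The {\em marker} $\cM$ receives the updates one at a time, and maintains a label
$L(v)\in\{0,1\}^b$ for each node $v$.
\item The {\em decoder} $\cD$ is a Boolean function of two labels, fixed before the
first update.
\end{enumerate}
Both may depend on $n$ and $b$. After each update, all distinct nodes $u,v$ must satisfy
\[
\cD(L(u),L(v))=1\iff\mbox{$u$ is an ancestor of $v$.}
\]
An {\em assignment} is the event that a node receives a new label in an update; this
includes the first label of an inserted node. The scheme has {\em cost} $r$ if every
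sequence of $m$ updates causes at most $rm$ assignments. Thus $r\ge1$. Running time
is not measured. A randomized scheme is a distribution over deterministic ones, and its
cost refers to the expected number of assignments on a sequence fixed in advance.
The nodes of a path must have distinct labels, so $b\ge\log n$.

\begin{lemma}\label{lem:delete}
Suppose that a scheme supports leaf insertions, and possibly subdivisions, on trees
with at most $2n$ nodes at cost $r$. Then deletions can be supported as well, on trees
with at most $n$ nodes, with the same size and cost $O(r)$.
\end{lemma}

\begin{proof}
Keep deleted nodes in the tree as ghosts. To subdivide the edge above $c$, insert the
new node immediately above $c$. Ancestry among the real nodes is unaffected. After
every $n$ insertions, discard the ghosts, restart the scheme, and rebuild the current
tree by leaf insertions. Each run involves at most $2n$ nodes. The $O(rn)$ assignments
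of any run but the first are charged to the $n$ insertions of the preceding run.
\end{proof}

\section{A scheme of constant cost for leaf insertions}

Informally, we maintain a decomposition of the tree into preferred paths, as in
\cite{ST83}. A node records the paths above it at the time of its birth, and never
updates this record. It also keeps a history of the paths to which it has itself
belonged. An ancestry query is then evaluated at the time when the younger node was
born. Time-stamped histories are standard in persistent data structures \cite{DSST89},
and were recently used for labeling sequences of forests in \cite{CJ26}.

Two difficulties arise. The first is that preferring the child with the largest subtree
changes too many paths. We compare children by a weight that combines subtrees in the
Euclidean norm, which makes all changes together linear. The second is that a single
node may change paths very often, so that its history becomes long. We prevent this by
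making a node slightly heavier at each change, in the spirit of iterative reweighting
\cite{W88}.

\begin{theorem}\label{thm:leaf}
There is a deterministic scheme of size $O(\log^2n)$ and cost $O(1)$ that supports leaf
insertions and deletions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:delete} we may ignore deletions. Let $\delta=1/32$. Each node $v$ has
a {\em mass} $m(v)$, initially 1, and a {\em weight}
\[
w(v)=m(v)+\Big(\sum_{c\text{ child of }v}w(c)^2\Big)^{1/2}.
\]
Masses will never decrease, so neither will weights. The following facts are immediate
by induction on the height.
\begin{itemize}
\item The weight of $v$ is at least the mass of any downward path from $v$, and at most
the mass of the subtree of $v$.
\item A leaf insertion increases each weight by at most 1.
\item Multiplying some masses by $1+\delta$ multiplies each weight by at most $1+\delta$.
\end{itemize}

Each internal node has one {\em preferred} child. The edges to preferred children
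partition the nodes into {\em preferred paths}. The {\em tail} of a node is the part of
its preferred path from that node downwards. Let $t(v)$ be the time at which $v$ was
inserted. The {\em name} of a preferred path, and of each of its nodes, is $t(u)$, where
$u$ is its top node.

A new leaf is preferred if and only if it has no sibling. A node $v$ with preferred
child $p$ is {\em violated} if it has a child $c$ with $w(c)>2w(p)$. After each
insertion, as long as there is a violated node, we take one of minimum depth and perform
a {\em switch}: we make $c$ preferred instead of $p$, and multiply by $1+\delta$ the mass
of every node in the tails of $p$ and $c$. These are exactly the nodes whose names
change. The {\em scale} of the switch is the value of $w(p)$ just before it.

\begin{claim}\label{cl:ratio}
At all times, no node weighs more than three times its preferred sibling.
\end{claim}

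For a node $x$, let $\rho(x)$ be the largest ratio between the weight of a non-preferred
child and that of the preferred child. Before an insertion all ratios are at most 2.
Since weights are at least 1, all ratios are at most 3 after it. Now consider a switch at
$v$. It can affect $\rho(x)$ only in three cases. If $x$ lies in one of the two tails,
then only its preferred child gains weight, so $\rho(x)$ does not increase. If $x$ is an
ancestor of $v$, then $x$ was not violated, so afterwards $\rho(x)\le2(1+\delta)<3$.
Finally, the new preferred child of $v$ weighs more than twice the scale, and its other
children weigh at most three times the scale. This proves the claim.

\begin{claim}\label{cl:mass}
Whenever the tree has $N$ nodes, its total mass $M$ is at most $2N$, and at most $32N$
name changes have occurred.
\end{claim}

Let $w_2(v)$ be the second largest current weight of a child of $v$, or 0 if $v$ has
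fewer than two children. The scales of successive switches at $v$ more than double, and
the last one is at most $w_2(v)$. So they sum to at most $2w_2(v)$. Since
$\sqrt{\alpha^2+\beta^2}\le\alpha+\beta/2$ for $\alpha\ge\beta\ge0$, we have
\[
\frac{w_2(v)}2\ \le\ \sum_{c}w(c)-\Big(\sum_cw(c)^2\Big)^{1/2}
\ =\ \sum_cw(c)-w(v)+m(v),
\]
where $c$ ranges over the children of $v$. Summed over all $v$, the right-hand side
telescopes to at most $M$. Hence the scales of all switches sum to at most $4M$.

By Claim~\ref{cl:ratio}, just before a switch the two tails have total mass at most four
times its scale. Let $Y$ be the sum of these masses over all switches so far. Then
$Y\le16M$, and
\[
M=N+\delta Y\le N+M/2 .
\]
Thus $M\le2N$ and $Y\le32N$. Each name change contributes at least 1 to $Y$, which proves
the claim.

In particular the sequence of switches after an insertion terminates. A node whose name
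changed $j$ times has mass $(1+\delta)^j\le2n$, so $j=O(\log n)$. At the end of an update
no node is violated, so a non-preferred child $c$ of $v$ satisfies
$w(v)\ge\frac{\sqrt5}2w(c)$. As all weights lie in $[1,2n]$, a path from the root meets
$O(\log n)$ preferred paths.

The label of $x$ consists of $t(x)$, the depth of $x$, and two lists.
\begin{itemize}
\item The {\em route} describes the tree at the end of update $t(x)$. For each preferred
path meeting the path from the root to $x$, it holds its name and the depth of the lowest
common node. The route never changes.
\item The {\em history} holds a time $t$ and the name of $x$ at the end of update $t$,
for $t=t(x)$ and for each later update that changed this name.
\end{itemize}
Each list has $O(\log n)$ entries of $O(\log n)$ bits. A label is rewritten only upon a
name change, so the cost is $O(1)$ by Claim~\ref{cl:mass}.

Given the labels of $u$ and $x$, the decoder answers 0 if $t(u)>t(x)$. Otherwise it reads
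from the history of $u$ the name that $u$ had at time $t(x)$. It answers 1 if and only if
this name occurs in the route of $x$, with a depth at least that of $u$. This is correct:
ancestors of $x$ are older than $x$, and a preferred path meets the path from the root to
$x$, if at all, in an initial segment of the preferred path.
\end{proof}

\section{Compact schemes that support subdivisions}

As in the static scheme of \cite{DKR15}, a label will consist of a starting point and a
rounded length. Rounding makes an interval overshoot, so we leave blank space after each
heavy path. Maintaining this layout naively would insert and move $\Theta(\log n)$ list
items per update. We arrange that an update inserts only $O(1)$ items, amortized, and that
changes of heavy children merely permute items among the cells they already occupy.

We use the following form of the list labeling algorithm of Itai, Konheim and Rodeh
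\cite{IKR81}. We include the proof because we need the bound on the distance between
consecutive items.

\begin{lemma}\label{lem:array}
Let $h\ge1$, $g\ge5$ and $H=h+g$. A list starts with $2^h$ items and receives at most
$4\cdot2^h$ more, each inserted just before an existing item. It can be kept in order in
an array of $2^H$ cells, with consecutive items less than $2^{g+1}$ cells apart, using
$O(H^2/g)$ moves per insertion, amortized.
\end{lemma}

\begin{proof}
Let $\epsilon=g/(4H)$. An aligned block of $2^i$ cells has {\em height} $i$ and
{\em capacity} $\gamma_i=(2/(1+\epsilon))^i$. Note that
$\gamma_H\ge2^He^{-g/4}\ge5\cdot2^h$. To {\em spread} a block is to divide its items
recursively between its halves, as evenly as possible. Initially we spread the whole
array. A new item is put in the cell of its successor, and we spread the smallest block
around this cell that is within its capacity. Every block of height $g$ starts nonempty,
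and spreading keeps it so. This gives the bound on distances.

Suppose that we spread a block of height $i\ge1$. The half containing the new item has
more than $\gamma_{i-1}=(1+\epsilon)\gamma_i/2$ items. It had at most $\gamma_i/2+1$ items
after the previous spreading of this block or of a block containing it. So it has since
received at least $\max\{1,\epsilon\gamma_i/2-1\}\ge\epsilon\gamma_i/4$ insertions. We
charge the at most $\gamma_i$ moves to them. An insertion pays at most $4/\epsilon$ for
each of the $H$ heights.
\end{proof}

\begin{theorem}\label{thm:short}
For every integer $5\le g\le\log n$, there is a deterministic scheme of size
$\log n+2\log\log n+2g+O(1)$ and cost $O(\log^2n/g)$ that supports leaf insertions,
subdivisions and deletions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:delete}, it suffices to handle insertions on at most $N=2^h$ nodes,
where $h=\lceil\log 2n\rceil$. Let $P=\lceil\log_{3/2}N\rceil+1$.

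Each internal node $v$ has one {\em heavy} child. Its other children $c$ are {\em light},
and satisfy $\size(c)\le\frac23\size(v)$ between updates. Each light child $c$ holds a
counter $a(c)\ge\size(c)$. We associate with $v$ a list $B(v)$ made of:
\begin{itemize}
\item an item $\open(v)$;
\item for each light child $c$, the list $B(c)$ followed by $\lfloor a(c)/P\rfloor$ blank
items;
\item the list of the heavy child, if there is one;
\item an item $\close(v)$.
\end{itemize}
The list of the root is stored in the array of Lemma~\ref{lem:array}, ahead of the $2^h$
initial items, which are also blanks.

A new leaf $x$ under $v$ is heavy if it has no sibling, and is otherwise light with
counter 0. Its two items are inserted just after $\open(v)$. A node $x$ that subdivides the
edge above $c$ takes over the status and the counter of $c$, and $c$ becomes its heavy
child. Its two items are inserted on the two sides of $B(c)$. In both cases we then
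increment the counter of each light node on the path from the root to $x$, including $x$
if it is light, and insert the blanks that become necessary. There are at most $P$ such
nodes.

Finally, wherever a light child $c$ of a node $v$ has $\size(c)>\frac23\size(v)$, we
perform a {\em swap} at $v$. The child $c$ becomes heavy. The former heavy child $p$, which
is smaller than $c$, becomes light and takes over the counter of $c$. The lists $B(c)$ and
$B(p)$ exchange places. We do this by permuting the items of $B(v)$ among the cells they
occupy, so the array algorithm is not involved.

\begin{claim}\label{cl:blanks}
The list $B(v)$ has at most $3\,\size(v)$ items.
\end{claim}

A counter is always held by a child of the same node $y$, and is incremented only by
insertions of descendants of $y$. An insertion causes at most $P$ increments. So the
counters held by the descendants of $v$ sum to at most $P\,\size(v)$, and $B(v)$ has at
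most $\size(v)$ blanks. This proves the claim. In particular at most $3N$ items are ever
inserted, and $O(1)$ per update, amortized.

\begin{claim}\label{cl:swaps}
The swaps move the items of $O(P)$ nodes per update, amortized.
\end{claim}

A swap at $v$ concerns at most $\size(v)$ nodes. Just after the previous swap at $v$, if
any, each light child had less than a third of the size of $v$. Counters created at other
times start at 0, with a new leaf. Between swaps at $v$, the size of the holder of a
counter grows only when that counter is incremented. So the counter of $c$ has been
incremented at least $\size(v)/3$ times since the previous swap at $v$, or since $v$ was
inserted. Charging the swap to these increments proves the claim.

We can now define the labels. Let $\ell(v)$ be the distance in the array from $\open(v)$ to
$\close(v)$. By Claim~\ref{cl:blanks} and Lemma~\ref{lem:array},
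$\ell(v)\le6\cdot2^g\size(v)$. Let $\ell'(v)$ be $\ell(v)$ rounded up to
$q=g+\lceil\log 12P\rceil$ significant bits. Then
\[
0\le\ell'(v)-\ell(v)\le2^{1-q}\ell(v)\le\size(v)/P .
\]
The label of $v$ consists of the cell $i(v)$ of $\open(v)$ and of $\ell'(v)$. It takes
$H+q+\log H+O(1)=\log n+2\log\log n+2g+O(1)$ bits. The decoder declares $u$ an ancestor of
$v$ if and only if
\[
i(u)<i(v)\le i(u)+\ell'(u).
\]
To see that this is correct, we must show that none of the $\lfloor\size(u)/P\rfloor$ cells
after $\close(u)$ holds an opening item. Let $c$ be the top of the heavy path of $u$. The
item $\close(u)$ is followed by the closing items of the nodes above $u$ on this path. If
$c$ is the root, only blanks come next. Otherwise the next
$\lfloor a(c)/P\rfloor\ge\lfloor\size(u)/P\rfloor$ items are blanks, as required.

A label changes only when one of the two items of its node moves. The cost is therefore
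$O(H^2/g+P)=O(\log^2n/g)$.
\end{proof}

For long labels, the classical intervals are good enough. The next bound comes from a
standard use of weight-balanced B-trees (compare \cite{SHYY05,BBCKS19}), and is included
for completeness.

\begin{proposition}\label{prop:long}
For every integer $4\le K\le n$, there is a deterministic scheme of size $O(K\log n)$ and
cost $O(\log n/\log K)$ that supports the same three updates.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:delete}, it suffices to maintain increasing numbers on the at most $4n$
opening and closing items of a depth-first traversal, under insertions. Store the items at
height 0 of a search tree of height $h=\lfloor\log_K4n\rfloor+1$, initially a chain. When a
node of height $j\ge1$ reaches $K^j$ items, split it into two nodes with at least $K^j/4$
items each, working bottom-up. This is possible because a child has at most $K^{j-1}$
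items. The root never splits, and no node has more than $4K$ children.

The children of a node carry increasing dyadic fractions in $(0,1)$. A new child takes the
midpoint of the gap in which it appears. When a node splits, the children of its two halves
get fresh fractions of $O(\log K)$ bits. So all fractions have $O(K)$ bits. The number of
an item is the sequence of fractions leading to it, ordered lexicographically. A split at
height $j$ renumbers $K^j$ items, and follows at least $K^j/4$ insertions into the node
that splits. The cost is thus $O(h)$.
\end{proof}

\section{Lower bounds for arbitrary decoders}

In the first two theorems of this section the tree is always a path, and it grows by
subdivisions. We begin with an information-theoretic argument. A group of nodes is
labeled, and only then does a coin decide whether the following nodes go above or below
it. Unless the group is relabeled, each of those nodes must store the outcome of the coin.
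We make this happen on many scales at once.

\begin{theorem}\label{thm:rand}
Every scheme of size $b$ that supports leaf insertions and subdivisions, deterministic or
randomized, has cost $\Omega\big(\log n/\log(2b/\log n)\big)$.
\end{theorem}

\begin{proof}
Let $K=\lceil(128b/\log n)^2\rceil$. If $K>n-2$ the bound follows from $r\ge1$. Otherwise
let $h=\lfloor\log_K(n-2)\rfloor\ge\log n/(4\log K)$. Since $(K-1)/\log K\ge\sqrt K$, we have
$h(K-1)\ge32b$. We give a random sequence of $K^h+1$ updates on which every deterministic
scheme makes at least $hK^h/64$ assignments in expectation. The theorem follows by
averaging.

Insert one leaf, and build a {\em block} of height $h$ in the resulting edge, as follows. A
block of height 0 is a single subdivision. A block of height $j\ge1$ consists of $K$ sibling
blocks $B_1,\dots,B_K$ of height $j-1$, built in turn, with $B_1$ in the given edge. When
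$B_i$ is complete and $i<K$, its nodes are consecutive on the path. We then toss a fair
coin, and build $B_{i+1}$ in the edge just above or just below $B_i$. Observe that all of
$B_{i+1},\dots,B_K$ lie on the side of $B_i$ chosen by this coin. We identify nodes with
their insertion times, so the partition into blocks does not depend on the coins.

A block is {\em spoiled} if at least half of its nodes receive a new label after its
completion, and no later than the completion of its parent block. An assignment counts in
this way for at most one block. So the number of assignments is at least
$\frac12\sum_{B\text{ spoiled}}|B|$.

A block is {\em relevant} to a node $x$ if $x$ belongs to one of its later siblings. Let
$m(x)$ be the number of blocks relevant to $x$. It is the sum of the base-$K$ digits of the
index of $x$. By symmetry, at least half of the $K^h$ nodes have
$m(x)\ge h(K-1)/2\ge16b$.

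\begin{claim}\label{cl:spoiled}
If $m=m(x)\ge16b$, then the expected number of spoiled blocks relevant to $x$ is at least
$m/8$.
\end{claim}

Fix the coins of all blocks that are not relevant to $x$. For a string $z\in\{0,1\}^b$ and
a relevant block $B$, consider the labels $\lambda$ held by the nodes of $B$ at its
completion. Let $z$ {\em guess} ``below'' if $\cD(\lambda,z)=1$ for more than half of them,
and ``above'' otherwise. This guess depends only on coins tossed before the coin of $B$.
Hence, for fixed $z$, the number of wrong guesses is binomial with parameters $m$ and
$1/2$. By Hoeffding's inequality it is at most $m/4$ with probability at most
$e^{-m/8}\le e^{-2b}$. So with probability at least $1/2$, every string $z$ makes more than
$m/4$ wrong guesses. The label given to $x$ at its insertion guesses correctly for each
relevant block that is not spoiled. This proves the claim.

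Summing over $x$, the expected number of pairs $(x,B)$ with $B$ spoiled and relevant to $x$
is at least $K^hh(K-1)/32$. A block $B$ is relevant to at most $(K-1)|B|$ nodes. So
$\sum_{B\text{ spoiled}}|B|$ has expectation at least $hK^h/32$, as desired.
\end{proof}

This argument never gives more than $\Omega(\log n)$. For very short labels we use an
adaptive adversary, which inserts nodes where few labels are available. The use of nested
segments, selected by a potential that combines their size and their density, comes from
Bul\'anek, Kouck\'y and Saks \cite{BKS15}. The new difficulty is that, for an arbitrary
decoder, an unused label has no position on the path, and may compare inconsistently with
the labels in use. We give each label the position that best fits the answers of the
decoder. We then show that a label cannot be used far from this position unless many nodes
in between have been relabeled.

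\begin{theorem}\label{thm:det}
Let $1\le k\le\log n$. Every deterministic scheme of size $b\le\log n+k$ that supports leaf
insertions and subdivisions has cost
\[
\Omega\Big(\frac{\log^2n}{k\,\log^2(2\log n/k)}\Big).
\]
\end{theorem}

\begin{proof}
Let $0<\tau\le1/200$ be a parameter, and put
\[
\eta=\tau/\ln(1/\tau)\le\tau,\qquad R=10^{-5}/\tau^2 .
\]
A {\em window} is a set $W$ of at least two consecutive nodes of the path. Its
{\em territory} consists of $W$ and all nodes later inserted between its ends. If a set $Z$
of strings contains the labels of the nodes of $W$, the {\em quality} of $(W,Z)$ is
$(1+\eta)\ln|W|-\ln|Z|$.

We construct a procedure $\Attack(W,Z)$ that inserts nodes in the territory of $W$. Its
caller may {\em interrupt} it after any insertion, and must do so as soon as a node of the
territory has a label outside $Z$. An interruption also ends all nested calls.

\begin{claim}\label{cl:attack}
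Let $(W,Z)$ have quality $q$, and let $w=|W|$. Let $T$ be the number of insertions made by
$\Attack(W,Z)$, and let $C$ be the number of assignments to nodes of the territory during
the call. Then $1\le T\le\max\{1,\tau w\}$. If the call is not interrupted, then
$C\ge R(q-5\tau)T$. In any case, $C\ge R(q-5\tau)T-\tau w/4$.
\end{claim}

We define the procedure and prove the claim by induction on $w$. If $q\le5\tau$, the
procedure makes one insertion and stops, and the claim is trivial. So assume $q>5\tau$.
As $|Z|\ge w$, we have $\eta\ln w\ge q$, and hence $w>\tau^{-5}$.

\medskip\noindent{\em Positions.}
Let $y_1,\dots,y_w$ be the nodes of $W$ from top to bottom, and let
$\lambda_1,\dots,\lambda_w$ be their labels at the start of the call. For $z\in Z$, let
$\sigma_i(z)=1$ if $z=\lambda_i$ or $\cD(\lambda_i,z)=1$, and let $\sigma_i(z)=-1$
otherwise. Let $F_z(p)=\sum_{i\le p}\sigma_i(z)$, and let $\pos(z)\in\{1,\dots,w\}$ be a
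point at which $F_z$ is maximum. Note that $\pos(\lambda_i)=i$. For an interval $J$ of
indices, put
\[
Z(J)=\{z\in Z:\pos(z)\in J\},\qquad q(J)=(1+\eta)\ln|J|-\ln|Z(J)| .
\]
Thus $|Z(J)|\ge|J|$.

Among the nonempty intervals with at most $\tau w$ indices, let $I=\{l+1,\dots,l+s\}$
maximize $q(I)$. The indices can be partitioned into intervals of lengths between
$\tau w/3$ and $\tau w$, and one of these has $|J|/|Z(J)|\ge w/|Z|$. Therefore
\begin{equation}\label{eq:qI}
q(I)\ge q+\eta\ln(\tau/3)\ge q-2\tau .
\end{equation}
It follows that $\eta\ln s>3\tau$, that is, $s>\tau^{-3}$. By maximality, a subinterval $J$
of $I$ with $xs$ indices has $|Z(J)|\ge x^{1+\eta}|Z(I)|\ge(x-\eta)|Z(I)|$. Applying this to
the two pieces of $I\setminus J$, we get
\begin{equation}\label{eq:bal}
|Z(J)|\le(x+2\eta)\,|Z(I)| .
\end{equation}

\medskip\noindent{\em The procedure.}
Call $y_i$ {\em touched} if it has received a new label since the start of the call. We
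keep two {\em fences}, initially $a=l+\lfloor s/3\rfloor$ and $a'=l+s-\lfloor s/3\rfloor$.
Let $t$ denote the number of insertions made so far in the call. We repeat the following
round.
\begin{enumerate}
\item While there is $p$ with $0\le p<a$ such that more than a quarter of
$y_{p+1},\dots,y_a$ are touched, set $a=p$. While there is $p$ with $a'<p\le w$ such that
more than a quarter of $y_{a'+1},\dots,y_p$ are touched, set $a'=p$.
\item If $a<l+s/6$, or $a'>l+5s/6$, or $t\ge152\tau s$, stop.
\item Let $W'$ be the set of nodes now on the path from $y_{a+1}$ to $y_{a'}$. Let
$Z'=Z(J)$, where $J$ is the set of indices in $[a-4\tau s,\,a'+4\tau s]$. Call
$\Attack(W',Z')$. An assignment to a node $y_i$ with $i\le a$ or $i>a'$ is {\em outer}.
Interrupt this call as soon as at least $\tau s$ outer assignments have been made in the
present round.
\end{enumerate}

We check that the nested call is legitimate. Suppose that all labels in the territory of
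$W$ lie in $Z$, and that fewer than $\tau s$ outer assignments have been made in the round.
Let $z$ be the label of a node in the territory of $W'$. If $y_i$ is untouched, then
$\sigma_i(z)=1$ for $i\le a$, and $\sigma_i(z)=-1$ for $i>a'$. For $p<a-4\tau s$, the number
of touched nodes among $y_{p+1},\dots,y_a$ is less than $(a-p)/4+\tau s<(a-p)/2$. Hence
$F_z(a)>F_z(p)$. Symmetrically, $F_z(a')>F_z(p)$ for $p>a'+4\tau s$. So $z\in Z'$, as
required.

\medskip\noindent{\em The quality of the nested call.}
Let $x=(a'-a)/s$, so that $1/3\le x\le1$. The fences only move outwards, so all nodes
inserted in earlier rounds belong to $W'$. Thus $|W'|=xs+t\le2s<w$, and the induction
hypothesis applies. Step 2 ensures that $J\subseteq I$. Since $|J|\le(x+8\tau)s+1$,
inequality (\ref{eq:bal}) gives $|Z'|\le(x+11\tau)|Z(I)|$. Using (\ref{eq:qI}) and
$t\le s$, the quality $q'$ of $(W',Z')$ satisfies
\begin{equation}\label{eq:child}
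q'\ \ge\ q(I)-\eta\ln3+\ln\Big(1+\frac t{xs}\Big)-\ln\Big(1+\frac{11\tau}x\Big)
\ \ge\ q-37\tau+\frac t{2s}.
\end{equation}

\medskip\noindent{\em The cost.}
Let round $j$ start after $t_j$ insertions and make $T_j$ more. The first round reaches
step 3, and each round that does so has $1\le T_j\le2\tau s$. So the procedure terminates,
and $1\le T\le154\tau s\le s\le\tau w$.

Let $E$ be the total number of outer assignments. None of them is counted by a nested call.
An interrupted nested call loses at most $\tau|W'|/4\le\tau s/2$ in the bound of the claim.
The calls interrupted by step 3 therefore lose at most $E/2$ in total. One further call may
be interrupted, and only if our own call is. Moreover,
\[
\sum_jt_jT_j=\frac12\Big(T^2-\sum_jT_j^2\Big)\ge\frac{T(T-2\tau s)}2 .
\]
Summing the induction hypothesis over the rounds and using (\ref{eq:child}), we obtain
\[
C\ \ge\ R(q-5\tau)T+\Delta+\frac E2-\chi\,\frac{\tau s}2,
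\qquad\mbox{where}\quad\Delta=RT\Big(\frac T{4s}-38\tau\Big),
\]
and where $\chi=1$ if our call is interrupted and $\chi=0$ otherwise. For every $T$ we have
$\Delta\ge-1444R\tau^2s\ge-s/56$. There are three cases.
\begin{itemize}
\item If the call is interrupted, the loss is at most $s/56+\tau s/2\le s/4\le\tau w/4$.
\item If it stops because $T\ge152\tau s$, then $\Delta\ge0$.
\item Otherwise a fence has moved by at least $\lfloor s/3\rfloor-s/6\ge s/7$ indices. More
than a quarter of the nodes it passed were touched when it passed them, necessarily by
outer assignments. So $E/2\ge s/56\ge-\Delta$.
\end{itemize}
This completes the proof of Claim~\ref{cl:attack}.

\medskip
Now let $\kappa=k+2$ and $\rho=\kappa/\log n$. If $\rho$ exceeds a suitably small absolute
constant, the theorem follows from Theorem~\ref{thm:rand}. Otherwise take
$\tau=4\rho\ln(1/\rho)\le1/200$. Since $\tau\ge\rho$, we have $\eta\ge4\rho$. Build a path
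of $\lceil n/2\rceil$ nodes. Then repeatedly call $\Attack(W,\{0,1\}^b)$, with $W$ the whole
current path, until at least $n/4$ subdivisions have been made. The path never exceeds $n$
nodes. None of these calls is interrupted, and each has quality $q$ with
\[
q-5\tau\ \ge\ 4\rho\ln(n/2)-(k+1)\ln2-5\tau\ \ge\ \kappa .
\]
So at most $n$ updates cause at least $R\kappa n/4$ assignments. The cost is
$\Omega(\kappa/\tau^2)=\Omega\big(\log^2n/(\kappa\ln^2(1/\rho))\big)$.
\end{proof}

The argument cannot be extended to randomized schemes, since on paths the algorithm of
\cite{BCF24} does better. Combining the results so far gives the trade-off announced in the
introduction.

\begin{corollary}\label{cor:main}
Let $n$ be large, let $b\ge\log n+3\log\log n$, and let $f=1+\log n/\log(b/\log n)$.
Consider schemes of size $b$ that support leaf insertions, subdivisions and deletions.
The least cost of a deterministic scheme is $O(f)$ and $\Omega(f/(\log\log n)^2)$. If
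$b\ge(1+\varepsilon)\log n$ for a constant $\varepsilon>0$, then the least cost is
$\Theta(f)$, for both deterministic and randomized schemes.
\end{corollary}

\begin{proof}
If $b=\log n+k$ with $k=O(\log n)$, then $f=\Theta(\log^2n/k)$, and we use
Theorem~\ref{thm:short} with $g=\Theta(k)$. For larger $b$ we use
Proposition~\ref{prop:long} with $K=\Theta(\min\{n,b/\log n\})$. The lower bounds are
Theorems~\ref{thm:rand} and~\ref{thm:det}.
\end{proof}

Our set of updates cannot be enlarged much without losing compactness. Suppose that
siblings are ordered, and call {\em grouping} the insertion of a node that becomes the
parent of a range of consecutive siblings. Applying Lemma~\ref{lem:array} to the classical
intervals supports groupings and deletions with $2\log n+O(1)$ bits at cost $O(\log^2n)$.
The factor 2 is necessary for any cost $n^{o(1)}$.

\begin{proposition}\label{prop:group}
Every scheme of size $b$ that supports leaf insertions, groupings and deletions,
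deterministic or randomized, has cost $\Omega(n/2^{b/2})$.
\end{proposition}

\begin{proof}
Attach $2m$ leaves to the root, where $m=\lfloor n/2\rfloor-1$. Then repeat the following
$m$ times: choose $i\le m<j$ uniformly, group the leaves $i,\dots,j$, and delete the new
node. Before a grouping, each string $z$ defines the set $S_z$ of leaves $v$ with
$\cD(z,L(v))=1$. If the new node receives the label $z$ and at most $\mu$ leaves are
relabeled, then the chosen range differs from $S_z$ in at most $\mu$ leaves. For each $z$,
at most $(4\mu+1)^2$ ranges have this property. Choose $\mu$ so that $2^b(4\mu+1)^2=m^2/2$;
if $\mu<1$ the bound is trivial. Then each grouping relabels more than $\mu$ leaves with
probability at least $1/2$.
\end{proof}

Two problems remain open. One is to remove the factor $(\log\log n)^2$ from
Corollary~\ref{cor:main}. The other is to decide whether labels of $O(\log n)$ bits can be
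maintained at constant cost under leaf insertions.

\end{document}
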